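\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cp}{cp}

\title[Graphical regular representations with perfect state transfer]{Almost All Finite Groups Have a Graphical Regular Representation with Perfect State Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

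\begin{document}

\begin{abstract}
A graphical regular representation (GRR) is a Cayley graph whose only automorphisms are the translations. \'Arnad\'ottir and Guo found GRRs with perfect state transfer on three non-abelian groups of order $32$, and asked whether infinitely many non-abelian examples exist. We prove that almost every finite group has one. Among the groups of order at most $N$, the exceptions form a proportion at most $2^{-\eta(\log N)^3}$ for large $N$, where $\eta>0$ is a constant.

For sufficiently large $2$-groups with central elementary abelian Frattini subgroup we obtain a complete classification: such a group has a GRR with perfect state transfer if and only if it has a GRR. We also show that every finite group is a direct factor of a group having a GRR with perfect state transfer, and we find the least valency of a large cubelike example to within one.
\end{abstract}

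\maketitle

\section{Introduction}

A Cayley graph need not determine the group it was built from. \'Arnad\'ottir and Guo \cite{AG} showed how much this matters for quantum walks: many published examples of state transfer over dihedral, dicyclic and extraspecial groups are in fact Cayley graphs of abelian groups. The ambiguity disappears when the automorphism group of $\Cay(G,S)$ consists of the translations alone. The graph is then called a \textsl{graphical regular representation (GRR)} of $G$, and it is a Cayley graph of no other group.

The quantum walk on a graph with adjacency matrix $A$ is given by $U(t)=\exp(itA)$. There is \textsl{perfect state transfer (PST)} between distinct vertices $u$ and $v$ if $|U(\tau)_{v,u}|=1$ for some $\tau$ \cite{Bose,CDEL}. We ask which finite groups have a GRR with perfect state transfer.

Without the transfer condition the answer is classical. By work completed by Hetzel \cite{Hetzel} and Godsil \cite{GodGRR}, a group of order greater than $32$ has a GRR unless it is generalized dicyclic or abelian of exponent greater than two. But a vertex-transitive graph with PST has only integer eigenvalues \cite{GodPer}. The usual way to arrange this is to use a connection set closed under conjugation, and then every inner automorphism of the group is an automorphism of the graph. For instance, the $\mathrm{SL}(2,q)$ graphs of Pantangi and Sin \cite{PS} have no abelian presentation for $q\ge5$ \cite{AG}, but their automorphism groups are exponentially large. As far as we know, the only non-abelian GRRs with PST on record are $38$ graphs found by computer in \cite{AG}, over three groups of order $32$. Problem~8.2 of that paper asks whether there are infinitely many.

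Our main result is that having a GRR with PST is the typical behaviour of a finite group. There is a constant $\eta>0$ such that, for large $N$, all but a proportion $2^{-\eta(\log N)^3}$ of the isomorphism types of groups of order at most $N$ have a GRR with PST at time $\pi/2$ (Theorem~\ref{thm:main}).

We begin with elementary abelian $2$-groups, whose Cayley graphs are called \textsl{cubelike}. For large $d$, the least valency of a GRR of $C_2^d$ with PST is $d+\lfloor\log_2d\rfloor+1$ or $d+\lfloor\log_2d\rfloor+2$ (Theorem~\ref{thm:cube}). This answers the first question of \cite[Problem~8.3]{AG}, and the second to within one. Next we treat the $2$-groups of \textsl{Frattini class at most two}, meaning those whose Frattini subgroup is central and elementary abelian. With finitely many exceptions, such a group has a GRR with PST whenever it has a GRR (Theorem~\ref{thm:class2}). This covers all large extraspecial $2$-groups, whose conjugacy-closed Cayley graphs are all cubelike \cite{AG}.

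Section~\ref{sec:general} gives a sufficient condition that applies to arbitrary finite groups. It asks for a central elementary abelian $2$-subgroup $E$ such that the squares in $G/E$ generate a small subgroup, and for few pairs of elements of $G$ to commute (Theorem~\ref{thm:criterion}). It follows that every finite group is a direct factor of a group having a GRR with PST (Corollary~\ref{cor:factor}). Our constructions place different hyperplanes of an elementary abelian subgroup in different cosets, an idea borrowed from the difference sets of McFarland \cite{McF} and Dillon \cite{Dillon}.

In Section~\ref{sec:almost} we show that almost all groups meet this condition, by a stability version of the enumeration of Higman \cite{Higman}, Sims \cite{Sims} and Pyber \cite{Pyber}. Recent preprints of Su and Xia \cite{SX} and Li and Qiao \cite{LQ} confirm the conjecture that almost all finite groups are $2$-groups of class two. We do not use those results. We need less structure, but with a smaller exceptional set: the groups that are not $2$-groups already outnumber the exceptions allowed by Theorem~\ref{thm:main}.

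\section{Quantum walk and group algebra preliminaries}

Groups are finite, graphs are simple, and logarithms are to base $2$. We write $G^2$ for the subgroup generated by the squares in $G$. It contains all commutators, and for a $2$-group it is the Frattini subgroup $\Phi(G)$. In particular, the centralizer of $j$ elements has index at most $|G^2|^j$. The \textsl{commuting probability} $\cp(G)$ is the proportion of pairs in $G\times G$ that commute. Equivalently, it is the average over $g\in G$ of the reciprocal of the size of the class of $g$.

In $X=\Cay(G,S)$, the vertices $g$ and $h$ are adjacent when $hg^{-1}\in S$. We identify $y\in\CC[G]$ with the matrix of left multiplication by $y$, and write $\ul Y$ for the sum of a subset $Y\subseteq G$. Thus $\ul S$ is the adjacency matrix of $X$. Let $\cA(X)$ be the algebra of those $y\in\CC[G]$ that commute with every automorphism of $X$. It contains every polynomial in $\ul S$.

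\begin{lem}[{Schur; see \cite[Chapter~IV]{Wielandt}}]\label{lem:schur}
An element of $\CC[G]$ lies in $\cA(X)$ if and only if its coefficients are constant on the orbits of the stabilizer $\Aut(X)_1$. Hence $\cA(X)$ is closed under coefficientwise products. If $\cA(X)$ contains each element of a generating set of $G$, then $X$ is a GRR.
\end{lem}

\begin{proof}
Necessity follows by looking at the column indexed by $1$. For sufficiency, let $\alpha\in\Aut(X)$ and $g,h\in G$. The map $x\mapsto\alpha(xg)\alpha(g)^{-1}$ lies in $\Aut(X)_1$ and sends $hg^{-1}$ to $\alpha(h)\alpha(g)^{-1}$. Finally, if $\cA(X)$ contains generators of $G$, then it contains all of $G$, so $\Aut(X)_1$ fixes every vertex.
\end{proof}

For an elementary abelian $2$-subgroup $E$ of $G$, let $E^*$ be its character group. The elements $\eps_\chi=|E|^{-1}\sum_{e\in E}\chi(e)e$, for $\chi\in E^*$, are orthogonal self-adjoint idempotents with sum $1$. An involution $s$ satisfies $\exp(i\pi s/2)=is$. So, as observed in \cite{BGS}, every $S_0\subseteq E\setminus\{1\}$ satisfies
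\begin{equation}\label{eq:cube}
\exp(i\pi\ul{S_0}/2)=i^{|S_0|}\prod_{s\in S_0}s.
\end{equation}

\begin{lem}\label{lem:congruence}
Let $Z$ be a central elementary abelian $2$-subgroup of $G$, and let $X=\Cay(G,S)$. Suppose that $S_0=S\cap Z$ generates $Z$ and that the product $z$ of its elements is not $1$. Suppose also that every eigenvalue of $\ul S-\ul{S_0}$ is an integer multiple of $q$, where $4\mid q$ and $q>2|S_0|$. Then $X$ has PST from $g$ to $zg$ at time $\pi/2$, and $\ul Z\in\cA(X)$.
\end{lem}

\begin{proof}
Since $\ul{S_0}$ is central and $4\mid q$, equation \eqref{eq:cube} gives $U(\pi/2)=i^{|S_0|}z$. For $\chi\in Z^*$, the eigenvalues of $\ul S$ on the image of $\eps_\chi$ are congruent to $\chi(\ul{S_0})$ modulo $q$. If $\chi\ne1$, then $0<|S_0|-\chi(\ul{S_0})<q$. So no eigenvalue on the image of $\eps_1$ occurs on its orthogonal complement, and $\eps_1=\ul Z/|Z|$ is a polynomial in $\ul S$.
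\end{proof}

We will also need a large supply of involutions.

\begin{lem}\label{lem:involutions}
If $L$ is a group with $|L^2|\le M$, then $t^2=1$ has at least $|L|/(2M^3)$ solutions in $L$.
\end{lem}

\begin{proof}
First let $P$ be a $2$-group with $|P:\Phi(P)|=2^d$. By the Frobenius--Schur formula, the number of solutions in $P$ is $\sum_\psi\nu(\psi)\psi(1)$, where $\psi$ runs over the irreducible characters and $\nu(\psi)=|P|^{-1}\sum_g\psi(g^2)\in\{0,\pm1\}$. The $2^d$ real linear characters act on the $\psi$ by multiplication, preserving degrees and indicators. If $2^s$ of them fix $\psi$, then each of these is a constituent of $\psi\bar\psi$, so $\psi(1)^2\ge2^s$. The orbit of $\psi$ contributes $0$ or $\pm2^{d-s}\psi(1)$, and $2^{d-s}\psi(1)$ is a power of two that is at least $2^{d/2}$. The number of solutions in $P$ is therefore a positive multiple of $2^{\lceil d/2\rceil}$.

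Now let $\Omega$ be the image of the solutions in the $\FF_2$-space $V=L/L^2$, and let $q$ be the power of two with $M^2<q\le2M^2$. Let $W\le V$ have order $q$. A Sylow $2$-subgroup of its preimage maps onto $W$, so it contains more than $M$ solutions, and one of them lies outside $L^2$. Thus $\Omega\setminus\{0\}$ meets every such $W$. If $|V|\ge q$, averaging over $W$ gives $|\Omega|-1\ge(|V|-1)/(q-1)$. In every case $|\Omega|\ge|V|/q\ge|L|/(2M^3)$.
\end{proof}

\section{Cubelike graphical regular representations}

Cubelike GRRs were first constructed by Imrich \cite{Imrich}. We obtain sparse ones with PST from binary codes with trivial automorphism group; see \cite{LPR} for the abundance of such codes.

\begin{lem}\label{lem:cube}
Let $d$ be sufficiently large, and let $r$ be a positive integer with $d+r+r^3\le2^r\le8d$. Then $\FF_2^d$ has a GRR whose connection set has size $d+r$ and non-zero sum.
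\end{lem}

\begin{proof}
Put $t=2^r-d-r$ and $p=t/(2^r-1)$, so that $t\ge r^3$ and $p\le7/8$. Form $D\subseteq\FF_2^r$ by deleting each non-zero vector independently with probability $p$. The most likely number of deletions is $t$, so $|D|=d+r$ with probability at least $2^{-r}$.

A non-identity element $g\in\mathrm{GL}(r,2)$ moves at least $2^{r-1}$ vectors, so there are at least $2^r/6$ disjoint pairs $\{v,gv\}$. Each pair has exactly one member in $D$ with probability $2p(1-p)\ge p/4$. Hence some such $g$ preserves $D$ with probability at most $2^{r^2}e^{-r^3/24}$. The probability that $D$ has at most four points outside some hyperplane is at most $2^{5r}(7/8)^{2^{r-1}-4}$. Both bounds are $o(2^{-r})$, so we may fix $D$ of size $d+r$ for which neither event occurs.

Let $C\le\FF_2^D$ consist of the restrictions to $D$ of linear functionals. This code has dimension $r$ and minimum weight at least five. A coordinate permutation preserving $C$ is induced by an element of $\mathrm{GL}(r,2)$ preserving $D$, so it is trivial. Let $S$ be the image of the standard basis in $\FF_2^D/C\cong\FF_2^d$. Then $|S|=d+r$, no non-empty subset of $S$ of size at most four has sum zero, and no non-identity linear map preserves $S$. Since $0\in D$, the all-ones vector is not in $C$, so the sum of $S$ is non-zero.

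Let $\alpha$ be an automorphism of $\Cay(\FF_2^d,S)$ fixing $0$. For distinct $s,s'\in S$, the only common neighbours of $v+s$ and $v+s'$ are $v$ and $v+s+s'$. Therefore
\[
\alpha(v+s+s')+\alpha(v+s')=\alpha(v+s)+\alpha(v).
\]
So $\alpha(v+s)+\alpha(v)$ does not depend on $v$. Thus $\alpha$ is linear, and hence trivial.
\end{proof}

\begin{thm}\label{thm:cube}
For all sufficiently large $d$, the group $C_2^d$ has a GRR with PST at time $\pi/2$. The least valency of a GRR of $C_2^d$ with PST is $d+\lfloor\log d\rfloor+1$ or $d+\lfloor\log d\rfloor+2$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:cube} with $r=\lfloor\log d\rfloor+2$ and equation \eqref{eq:cube} give existence and the upper bound. Conversely, let $\Cay(\FF_2^d,S)$ be a GRR of valency $d+r$. It is connected, so the linear relations among $S$ form a code $C\le\FF_2^S$ of dimension $r$. If $|S|>2^r$, then two coordinates agree on all of $C$. Transposing them induces a non-identity linear map of $\FF_2^S/C$ preserving $S$, which is impossible. So $2^r\ge d+r$, and $r>\log d$.
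\end{proof}

\section{Groups of Frattini class two}

We use the following result of Leemann and de la Salle, written here with multiplication on the left.

\begin{prop}[\cite{LdlS}]\label{prop:LdlS}
Let $G$ be neither generalized dicyclic nor abelian of exponent greater than two. Let $T$ be the set of all products of at most three elements of an inverse-closed generating set of $G$. Let $\alpha$ be a permutation of $G$ fixing $1$, with $\alpha(vg)\in\{v\alpha(g),v^{-1}\alpha(g)\}$ for all $v\in T$ and $g\in G$. Then $\alpha$ is the identity.
\end{prop}

\begin{thm}\label{thm:class2}
Let $G$ be a sufficiently large $2$-group whose Frattini subgroup is central and elementary abelian. Then $G$ has a GRR with PST if and only if $G$ is neither generalized dicyclic nor abelian of exponent four.
\end{thm}

\begin{proof}
The excluded groups have no GRR. For the converse, we may assume that $Z=\Phi(G)$ is non-trivial, by Theorem~\ref{thm:cube}. Let $V=G/Z$ have dimension $d$. Then $Z$ has dimension $s\le d(d+1)/2\le d^2$, so $d$ is large. Let $T$ be as in Proposition~\ref{prop:LdlS}, formed from $d$ generators and their inverses. Then $1\in T$ and $|T|=O(d^3)$.

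We first choose an elementary abelian subgroup $E\ge Z$ with
\[
|E|\ge d^6,\qquad |E:Z|\le2d^6,\qquad E\cap T\subseteq Z.
\]
Start with $E=Z$. While $|E|<d^6$, the centralizer of $E$ has index $2^{O(\log^2d)}$. By Lemma~\ref{lem:involutions} it contains at least $2^{d-O(\log^2d)}$ involutions, and we adjoin one lying outside $TE$. The resulting group $E$ is normal, since it contains $\Phi(G)$. For $\chi\in E^*$, write $\chi^v(e)=\chi(vev^{-1})$.

Let $S_0$ be a basis of $Z$. Lemma~\ref{lem:cube} applies with both $r=\lfloor\log d\rfloor+2$ and $r=\lfloor\log d\rfloor+3$, so $V$ has a GRR $\Cay(V,R)$ with $|R|$ even. Let $S_1$ be the preimage of $R$ in $G$.

\smallskip\noindent\textsl{The connection set.}
For each $v\in\{1\}\cup(T\setminus Z)$ we construct at most $s$ sets $Y$, so $O(d^5)$ in total. Each comes with a hyperplane $N$ of $Z$ containing $v^2$. We stop when the hyperplanes for $v$ intersect in $\langle v^2\rangle$, the empty intersection being $Z$.

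Until then, pick $e\notin\langle v^2\rangle$ in the current intersection. At least $|E|/4$ characters $\chi\in E^*$ satisfy $\chi(v^2)=1$ and $\chi(e)=-1$. Choose one such that neither $\chi$ nor $\chi^v$ has been used, and mark both as used. Put
\[
K=\ker\chi\cap\ker\chi^v,\qquad N=K\cap Z=\ker\chi\cap Z.
\]
The group $(G/N)^2$ has order two, so the centralizer of $v$ and $E$ in $G/N$ has index at most $4d^6$. By Lemma~\ref{lem:involutions}, a proportion at least $1/(64d^6)$ of the elements $u\in G$ satisfy
\[
u^2\in N,\qquad [u,v]\in N,\qquad [u,E]\subseteq N.
\]
Only $O(d^5)$ cosets of $E$ meet $E$, $S_1$ or an earlier set $Y$, and they cover a proportion $O(d^{11}2^{-d})$ of $G$. So we can choose $u$ with $u$ and $uv$ outside all these cosets. Put $Y=uK\cup uvK$. Both $u$ and $uv$ normalize $K$ and square into it, so $Y$ is inverse-closed. If $v\ne1$, then $v\notin E$, and the two parts of $Y$ lie in different cosets of $E$.

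Let $S$ be the union of $S_0$, $S_1$ and all the sets $Y$, and put $X=\Cay(G,S)$.

\smallskip\noindent\textsl{The eigenvalues.}
Let $f=\ul Z/|Z|$. On the image of $f$, the eigenvalues of $\ul S-\ul{S_0}$ are its values under the characters $\lambda$ of $V$. Here $\lambda(\ul{S_1})$ is a multiple of $2|Z|$, because $|R|$ is even. Each $\lambda(\ul Y)$ is a multiple of $|K|$, and so of $|E|/4$.

On the image of $1-f$, the element $\ul{S_1}$ vanishes. The characters of $E$ that are trivial on $K$ but not on $Z$ are $\chi$ and $\chi^v$, which may coincide. So $\ul K(1-f)=|K|p$, where $p=\sum_{\psi\in\{\chi,\chi^v\}}\eps_\psi$. The idempotent $p$ commutes with $u$ and $v$, and on its image $u$ and $v$ commute and square to the identity. Hence $\ul Y(1-f)$ has eigenvalues divisible by $|K|$. The idempotents $p$ belonging to different sets $Y$ are orthogonal.

Lemma~\ref{lem:congruence} therefore applies with $q=\min\{2|Z|,|E|/4\}>2s$. So $X$ has PST, and $\ul Z\in\cA(X)$.

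\smallskip\noindent\textsl{The automorphisms.}
Since $\ul Z\in\cA(X)$, every automorphism permutes the cosets of $Z$. Each $Y$ contains at most half of any coset of $Z$. So two cosets are completely joined exactly when they are adjacent in the GRR $\Cay(V,R)$. It follows that $\Aut(X)_1$ preserves every coset of $Z$.

For each $Y$, the stabilizer thus preserves $S\cap uZ=uN$ and $S\cap uvZ=uvN$. Multiplying their sums gives $\ul{vN}\in\cA(X)$. For $v=1$ the hyperplanes $N$ separate the points of $Z$, so every element of $Z$ lies in $\cA(X)$. For $v\in T\setminus Z$, intersecting $vZ$ with all the sets $vN$ leaves $v\langle v^2\rangle=\{v,v^{-1}\}$. So $v+v^{-1}\in\cA(X)$ for every $v\in T$, and Proposition~\ref{prop:LdlS} shows that $\Aut(X)_1$ is trivial.
\end{proof}

\begin{rem}
Outside this class, PST is a real restriction, even when there is a central involution. For a prime $p\ge5$, the group $Q_8\times C_p$ has a GRR. But if one of its Cayley graphs has integer eigenvalues, then the connection set lies in the Boolean algebra generated by the normal subgroups \cite{DKMS}. Such a set is conjugacy-closed, so $Q_8\times C_p$ has no GRR with PST.
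\end{rem}

\section{Constructing graphical regular representations from a central subgroup}\label{sec:general}

In this section $G$ is non-abelian and $E$ is a central elementary abelian $2$-subgroup. Bars denote images in $\bar G=G/E$. We put
\[
B=|\bar G^2|,\qquad \ell=\log|G|,\qquad M=2B\ell,
\]
so that $M>4$, and we assume that
\begin{equation}\label{eq:hyp}
\cp(G)\le M^{-c},
\end{equation}
where $c\ge60$ is a sufficiently large absolute constant. Every conjugacy class has size at most $|\bar G|$ and at most $B|E|$. So \eqref{eq:hyp} gives $|\bar G|\ge M^c$ and $|E|\ge M^{c-1}$.

\subsection{Blocks}
A \textsl{block} is a pair $(Y,\chi)$ with the following properties. The character $\chi\in E^*$ is non-trivial, the elements of $Y\subseteq G\setminus E$ lie in distinct cosets of $E$, and $y=\ul Y\eps_\chi$ is self-adjoint with integer eigenvalues. We call $y$ the \textsl{matrix} of the block and $\bar Y$ its \textsl{shadow}.

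\begin{lem}\label{lem:assembly}
Let $(Y_j,\chi_j)$ be blocks with distinct characters and disjoint shadows, and let $W$ be the union of the shadows. Suppose that $\Cay(\bar G,W)$ has integer eigenvalues. Then $G$ has a Cayley graph $X$ with PST at time $\pi/2$ such that $\cA(X)$ contains every $\eps_\chi$ and the matrix $y_j$ of every block.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cube}, there is a GRR $\Cay(E,S_0)$ with $|S_0|<|E|/4$ such that the product of $S_0$ is not $1$. The set $Y_j\ker\chi_j$ is inverse-closed, since it is where the self-adjoint element $y_j$ has positive coefficients. Put $S=S_0\cup\bigcup_jY_j\ker\chi_j$ and $X=\Cay(G,S)$. Then
\[
\ul S=\ul{S_0}+\frac{|E|}{2}\Bigl(\sum_j\ul{Y_j}\,\eps_1+\sum_jy_j\Bigr).
\]
The bracket acts as the adjacency matrix of $\Cay(\bar G,W)$ on the image of $\eps_1$, as $y_j$ on the image of $\eps_{\chi_j}$, and as zero on the images of the other $\eps_\chi$. So Lemma~\ref{lem:congruence} applies with $Z=E$ and $q=|E|/2$.

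Thus $X$ has PST, and $\Aut(X)_1$ preserves $E$. The subgraph induced on $E$ is a GRR, so $\Aut(X)_1$ fixes $E$ pointwise. Hence every $\eps_\chi$ lies in $\cA(X)$. Multiplying the displayed equation by $\eps_{\chi_j}$ shows that $y_j$ does too.
\end{proof}

An \textsl{atom} of $\bar G$ is the set of generators of a cyclic subgroup; compare \cite{BM}. Let $J_n$ be the set of integers $1\le j<n$ coprime to $n$. A triple $(a,t,\chi)\in G\times G\times E^*$ is \textsl{adapted} to $x\in G$ if
\[
a^2,\ t^2,\ [a,x],\ [t,x]\in\ker\chi\qquad\text{and}\qquad[a,t]\in E\setminus\ker\chi.
\]

\begin{lem}\label{lem:blocks}
Let $\chi\ne1$. In each of the following cases $(Y,\chi)$ is a block.
\begin{enumerate}[label=(\alph*)]
\item The element $\bar w$ has order $n>1$, $\chi(w^n)=1$, and $Y=\{w^j:j\in J_n\}$.
\item We have $u,v,uv\notin E$ and $u^2,v^2,[u,v]\in\ker\chi$, and $Y=\{u,uv\}$. Here $y^2=2(1+v)\eps_\chi$.
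\item We have $x^2\notin E$, the triple $(a,t,\chi)$ is adapted to $x$, none of $\bar a,\bar t,\bar a\bar t$ lies in $\langle\bar x\rangle$, and $Y=\{xa,\,xat,\,x^{-1}a,\,x^{-1}ta\}$. Here $x\eps_\chi$ lies in the algebra generated by $y$, $a\eps_\chi$ and $t\eps_\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), we have $(w\eps_\chi)^n=\eps_\chi$. So $y$ is self-adjoint, and its non-zero eigenvalues are Ramanujan sums, which are integers. In (b), $u$ and $v$ commute and square to $1$ modulo $\ker\chi$, and the claims follow.

In (c), the group $\langle\bar x,\bar a,\bar t\rangle$ is $\langle\bar x\rangle\times C_2\times C_2$, so the four cosets are distinct and non-trivial. Put $b=a(1+t)\eps_\chi$. Then $b^*=(1+t)a\eps_\chi$ and $y=xb+x^{-1}b^*$. Since $x$ commutes with $b$ and $b^*$, the element $y$ is self-adjoint. The elements $a\eps_\chi$ and $t\eps_\chi$ anticommute, which gives
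\[
b^2=0,\qquad bb^*+b^*b=4\eps_\chi.
\]
Therefore $y^2=4\eps_\chi$ and $yb^*+b^*y=4x\eps_\chi$.
\end{proof}

\subsection{Choosing the blocks}
The next lemma lets us add blocks one at a time without reusing a coset or a character.

\begin{lem}\label{lem:choice}
Let $x\in G$ and $e\in E\setminus\{1\}$. Let $F\subseteq\bar G$ and $\Xi\subseteq E^*$ have size at most $M^4$.
\begin{enumerate}[label=(\alph*)]
\item There is a triple $(a,t,\chi)$ adapted to $x$, with $\chi\notin\Xi$ and $\chi(e)=-1$, such that none of $a,t,at,xa,xat$ has its image in $F$.
\item If $x^2\in E\setminus\{e\}$, then there are $u\in G$ and $\chi\notin\Xi$ with $\chi(e)=-1$, such that $u^2,x^2,[u,x]\in\ker\chi$ and $\bar u,\bar u\bar x\notin F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E_1$ be a hyperplane of $E$ avoiding $e$, chosen in (b) to contain $x^2$. Then $|(G/E_1)^2|\le2B\le M$. Apply Lemma~\ref{lem:involutions} to the centralizer of $x$ in $G/E_1$. It shows that a proportion at least $M^{-5}$ of all $u\in G$ satisfy $u^2,[u,x]\in E_1$.

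For (b), the conditions involving $F$ exclude a proportion at most $2M^{4-c}$, so a suitable $u$ exists. At least $|E|/16>M^4$ characters are trivial on $u^2,x^2,[u,x]$ and non-trivial on $e$, and we choose one outside $\Xi$.

For (a), apply Lemma~\ref{lem:involutions} also to the centralizer of $x$ and $a$. Then a proportion at least $M^{-11}$ of all pairs $(a,t)$ satisfy
\[
a^2,\ t^2,\ [a,x],\ [t,x],\ [a,t]\in E_1.
\]
Call such a pair \textsl{degenerate} if $[a,t]$ lies in $N=\langle a^2,[a,x],t^2,[t,x]\rangle$. In that case $[a,t]=\alpha(a)\beta(t)$, where each of $\alpha,\beta$ is one of the four functions $g\mapsto g^{2i}[g,x]^j$ with $i,j\in\{0,1\}$.

Fix $\alpha$ and $\beta$, and let $\delta$ be the density in $G\times G$ of the corresponding set of degenerate pairs. By two applications of Cauchy--Schwarz, a proportion at least $\delta^4$ of the quadruples $(a,a',t,t')$ have all of $(a,t)$, $(a,t')$, $(a',t)$, $(a',t')$ in this set. For such a quadruple the four commutators are central, so
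\[
[aa',tt']=[a,t][a,t'][a',t][a',t']=\bigl(\alpha(a)\alpha(a')\beta(t)\beta(t')\bigr)^2=1.
\]
For a uniform quadruple, $(aa',tt')$ is a uniform pair. Hence $\delta^4\le\cp(G)$.

The degenerate pairs therefore have density at most $16M^{-c/4}$, and the pairs excluded by $F$ have density at most $5M^{4-c}$. The sum is less than $M^{-11}$, so some pair remains. For this pair, $[a,t]\in E_1\setminus N$ and $e\notin E_1$. So at least $|E|/64>M^4$ characters are trivial on $N$ and non-trivial on both $[a,t]$ and $e$.
\end{proof}

\begin{thm}\label{thm:criterion}
There is an absolute constant $c$ with the following property. Let $G$ be a non-abelian finite group with a central elementary abelian $2$-subgroup $E$ such that
\[
\cp(G)\le\bigl(2\,|(G/E)^2|\,\log|G|\bigr)^{-c}.
\]
Then $G$ has a GRR with PST at time $\pi/2$.
\end{thm}

\begin{proof}
Fix at most $\ell$ elements of $G\setminus E$ whose images generate $\bar G$, and call them the generators. We build blocks in three stages, keeping the union $W$ of their shadows a union of atoms. Whenever we apply Lemma~\ref{lem:choice} to an element $x$, we take $F=W\cup\langle\bar x\rangle$, and we take $\Xi$ to be the set of characters of the existing blocks. We check the sizes of these sets after Stage~3.

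\smallskip\noindent\textsl{Stage 1.}
For each generator $x$, use Lemma~\ref{lem:choice}(a) to choose at most $\ell$ adapted triples whose characters generate $E^*$. To do this, take $e\ne1$ each time in the common kernel of the characters already chosen for $x$.

If $\bar x$ has order $n\ge3$, we add blocks immediately after choosing each triple $(a,t,\chi)$. For every $j\in J_n$ with $j<n/2$, add the block of Lemma~\ref{lem:blocks}(c) for $x^j$, $a$ and $t$. For $j=1$ use $\chi$. For every other $j$, use a new character agreeing with $\chi$ on $a^2,t^2,[a,x],[t,x],[a,t]$; at least $|E|/32$ characters agree in this way. The shadows of these blocks partition the union of the atoms of $\bar x\bar a$ and $\bar x\bar a\bar t$. Neither atom was used before.

\smallskip\noindent\textsl{Stage 2.}
List all the elements $a$ and $t$ chosen in Stage~1. For each generator $x$ with $x^2\in E$, list also $x$ and the products $xat$ for its triples. The list has at most $4\ell^2$ entries. Each entry $v$ satisfies $v\notin E$ and $v^2\in E$.

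For each entry $v$, use Lemmas~\ref{lem:choice}(b) and~\ref{lem:blocks}(b) to add at most $\ell$ blocks $(\{u,uv\},\chi)$ whose characters generate $\{\chi:\chi(v^2)=1\}$. This time take $e\notin\langle v^2\rangle$ in the common kernel of the characters already chosen for $v$. Each shadow consists of two involutions, so it is a union of atoms.

\smallskip\noindent\textsl{Stage 3.}
Every atom lies in a single coset of $\bar G^2$, so $W'=W\bar G^2\setminus\{1\}$ is a union of atoms. For each atom in $W'\setminus W$, add a block from Lemma~\ref{lem:blocks}(a) with a new character. There are at least $|E|/2-1$ candidates.

\smallskip
Elements of $\bar G$ have order at most $2B$. So after Stage~2 we have $|W|\le4B\ell^2+8\ell^3$, and hence $|W'|\le12B^2\ell^3\le2M^3$. There are at most $|W'|$ blocks. Thus $|F|,|\Xi|\le M^4$ throughout, and a new character is always available.

The shadows now partition $W'$. The sum of $W\bar G^2$ is $\ul{\bar G^2}$ times a sum of coset representatives, and $\bar G/\bar G^2$ is an elementary abelian $2$-group. This sum therefore has integer eigenvalues, and so does $\Cay(\bar G,W')$. Let $X$ be the graph given by Lemma~\ref{lem:assembly}. It has PST, and it remains to show that it is a GRR.

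For $g\in G$, let $\Lambda_g=\{\chi:g\eps_\chi\in\cA(X)\}$. The coefficientwise product of $g\eps_\chi$ and $g\eps_\psi$ is $|E|^{-1}g\eps_{\chi\psi}$, so $\Lambda_g$ is closed under multiplication. By Stage~2 and Lemma~\ref{lem:blocks}(b), for every listed $v$ the set $\Lambda_v$ contains all $\chi$ with $\chi(v^2)=1$.

Let $x$ be a generator and $(a,t,\chi)$ one of its triples. Then $a\eps_\chi,t\eps_\chi\in\cA(X)$, and we claim that $\chi\in\Lambda_x$. If $x^2\notin E$, this follows from Lemma~\ref{lem:blocks}(c). If $x^2\in\ker\chi$, it holds because $x$ is listed. If $x^2\in E\setminus\ker\chi$, then $\chi((xat)^2)=\chi(x^2)\chi([a,t])=1$, and so
\[
x\eps_\chi=(xat\,\eps_\chi)(t\eps_\chi)(a\eps_\chi)\in\cA(X).
\]
These characters generate $E^*$. Hence $\Lambda_x=E^*$, and $x=\sum_\chi x\eps_\chi\in\cA(X)$. The elements of $E$ also lie in $\cA(X)$, so $X$ is a GRR by Lemma~\ref{lem:schur}.
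\end{proof}

\begin{cor}\label{cor:factor}
Let $D_8$ be the dihedral group of order eight. There is a constant $C$ such that, for every finite group $K$ and every $n\ge C\log(2|K|)$, the direct product of $K$ with $n$ copies of $D_8$ has a GRR with PST.
\end{cor}

\begin{proof}
Call this product $G$, and let $E$ be the product of the centres of the copies of $D_8$. Then $|(G/E)^2|\le|K|$, $\log|G|=\log|K|+3n$ and $\cp(G)\le(5/8)^n$. So Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Almost all finite groups}\label{sec:almost}

We use the following results. The second, third and fourth depend on the classification of finite simple groups.
\begin{enumerate}
\item There are at least $2^{2m^2(m-6)/27}$ groups of order $2^m$ (Higman \cite{Higman}).
\item There are at most $n^{2\mu^2/27+O(\mu^{5/3})}$ groups of order $n$, where $\mu$ is the largest exponent in the prime factorization of $n$ (Pyber \cite{Pyber}).
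\item There are at most $n^{O(d\log n)}$ groups of order $n$ with $d$ generators (Lubotzky \cite{Lub}).
\item The largest normal $2$-subgroup of a finite group is the intersection of at most three Sylow $2$-subgroups (Zenkov \cite{Zenkov}).
\item If $P\le G$, then $\cp(G)\le\cp(P)$ (Gallagher \cite{Gal}).
\end{enumerate}

Let $m$ tend to infinity along a sequence of integers. For each $m$, consider a family of isomorphism types of groups of order at most $2^m$. All estimates below are uniform over the family. Call the family \textsl{large} if it has at least $2^{(2/27-o(1))m^3}$ members. Call a piece of data \textsl{cheap} if it has $2^{o(m^3)}$ possible values. In a large family we can fix any cheap data by passing to a large subfamily. We always do this for orders, indices and dimensions.

Call a group \textsl{thin} if it has $o(m)$ generators. By (3), a thin group with a list of $o(m)$ generators is cheap. Any group of order at most $2^m$ has at most $m$ generators, and so at most $2^{m^2}$ automorphisms. Finally, if $r,h\ge0$ and $r+h\le m$, then $r^2h/2\le2m^3/27$. Equality up to $o(m^3)$ forces $r=2m/3+o(m)$ and $h=m/3+o(m)$.

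\subsection{Large families of $2$-groups}
A \textsl{tower} over a subgroup $H$ of a $2$-group $P$ is a chain $H=P_0<P_1<\dots<P_r=P$ with all indices equal to two, together with elements $g_i\in P_i\setminus P_{i-1}$. Each element of $P_i$ has a unique normal form $hg_1^{k_1}\cdots g_i^{k_i}$ with $h\in H$ and $k_j\in\{0,1\}$, so it can be named with at most $m$ bits. The group $P_i$ is determined by $P_{i-1}$, the element $g_i^2$, and the automorphism $\alpha_i$ of $P_{i-1}$ induced by $g_i$.

The \textsl{basic data} of the tower are $H$, the names of the $g_i^2$, and the names of the images of the generators of $H$ under each $\alpha_i$. If $H$ is thin, these are cheap. So in counting groups we only need to account for the elements $\alpha_i(g_j)$ with $j<i$. The idea of capturing the commutators in a subgroup with few generators is due to Sims \cite{Sims}.

\begin{lem}\label{lem:thin}
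Every large family of $2$-groups has a large subfamily in which $\Phi(P)$ lies in a thin subgroup of $P$.
\end{lem}

\begin{proof}
Put $b=\lceil m^{1/2}\rceil$ and $k=m^{3/4}$. Start from the trivial subgroup, and repeatedly adjoin at most $2b$ elements whenever this multiplies the order by more than $2^k$. After at most $m^{1/4}$ steps we reach a thin subgroup $H$. It has index at most $2^k$ in every subgroup generated by $H$ and $2b$ further elements.

Write $|P:H|=2^r$ and $|H\Phi(P):H|=2^w$, and put $u=\min\{w,r-w\}$. Choose a tower with $P_w=H\Phi(P)$. For $i>w$, as long as $H\Phi(P_{i-1})\ne P_w$, choose $g_i$ with $g_i^2\notin H\Phi(P_{i-1})$. Such an element exists because the squares generate $\Phi(P)$, and it necessarily lies outside $P_{i-1}$.

Then $|H\Phi(P_{w+j}):H|\ge2^j$ for $0\le j\le u$. So $P_{w+j}$ is generated by $H$ and at most $w$ of the elements $g_1,\dots,g_{w+j}$. Record which elements are used, which is cheap. To determine $P$ we now need at most
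\[
\binom r2-\binom u2\le\frac{r^2-u^2}{2}
\]
of the elements $\alpha_i(g_j)$.

Divide $\{1,\dots,r\}$ into at most $b$ parts of size at most $b$. For each pair of parts, possibly equal, let $L$ be generated by $H$ and the $g_i$ indexed by these parts. The chain $L\cap P_i$ increases at no more than $k$ indices. At each of them, record the name of one element of $(L\cap P_i)\setminus P_{i-1}$. Altogether this takes $O(b^2km)=o(m^3)$ bits.

If $j<i$ lie in the two parts, then $\alpha_i(g_j)\in L\cap P_{i-1}$. It is therefore an element of $H$ times a subproduct of those recorded elements of $L$ that lie in $P_{i-1}$. Once $P_{i-1}$ is known, it can be specified with $m-r+k$ bits. So the logarithm of the size of the family is at most
\[
\tfrac12(r^2-u^2)(m-r)+o(m^3).
\]
Hence $r=2m/3+o(m)$ and $u=o(m)$. Also $P$ has at most $r-w+o(m)$ generators, so (3) shows that $r-w$ is at least a positive constant times $m$. Therefore $w=o(m)$, and $H\Phi(P)$ is thin.
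\end{proof}

\begin{prop}\label{prop:two}
Every large family of $2$-groups has a large subfamily in which
\[
|P:\Phi(P)|=2^{2m/3+o(m)},\qquad|\Phi(P)\cap Z(P)|=2^{m/3+o(m)},\qquad\cp(P)\le2^{-m/50}.
\]
In particular, $|\Phi(P)|=2^{m/3+o(m)}$ in this subfamily.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:thin}, we may take a thin subgroup $H\ge\Phi(P)$. Any lift of a basis of $P/H$ gives a tower, and all its terms are normal in $P$. Write $|P:H|=2^r$, $|H|=2^h$ and $|H:H\cap Z(P)|=2^u$.

As long as $C_H(P_{j-1})\ne H\cap Z(P)$, choose $g_j$ not to centralize $C_H(P_{j-1})$. Then $|C_H(P_{j-1})|\le2^{h-\min\{j-1,u\}}$ for every $j$. The element $\alpha_i(g_j)$ lies in $g_jH$. Its action on $P_{j-1}$ by conjugation is determined by the restriction of $\alpha_i$ to $P_{j-1}$. Given that restriction, there are thus at most $|C_H(P_{j-1})|$ choices for it. The logarithm of the size of the family is therefore at most
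\[
\tfrac12r^2h-\sum_{j=1}^r(r-j)\min\{j-1,u\}+o(m^3).
\]
This forces $r=2m/3+o(m)$, $h=m/3+o(m)$ and $u=o(m)$. Since $|H:\Phi(P)|\le|H:\Phi(H)|=2^{o(m)}$, the first two assertions follow.

We now count the members with $\cp(P)>2^{-m/50}$. Put $v=m/50+1$. A proportion at least $2^{-v}$ of the elements of $P$ have class size at most $2^v$, so they generate a subgroup of index at most $2^v$. Choose a new tower over $H$ in which all but at most $v$ of the $g_i$ are such elements.

For such a $g_i$, the automorphism $\alpha_i$ fixes pointwise a subgroup of index at most $2^v$ in $P_{i-1}$. There are at most $2^{mv}$ such subgroups, since each is reached by at most $v$ steps of index two. Given the subgroup, $\alpha_i$ is determined by the images of at most $v$ further elements. So there are at most $2^{2mv}$ choices for each of these $\alpha_i$, and at most $2^{m^2}$ for each of the others. In total there are at most $2^{3vm^2+o(m^3)}$ such members. As $3/50<2/27$, discarding them leaves a large family.
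\end{proof}

\subsection{Large families of arbitrary groups}
We need one fact about modules.

\begin{lem}\label{lem:module}
A finite module $V$ over $\FF_2$ for a group $\Delta$ is generated by at most $\dim V-\frac12\dim[V,\Delta]$ elements.
\end{lem}

\begin{proof}
Start with the submodule $V_0=0$. While $\Delta$ acts non-trivially on $V/V_0$, add a generator that is not fixed modulo $V_0$. This raises $\dim V_0$ by at least two. At the end $V_0\supseteq[V,\Delta]$, and we have used at most $\frac12\dim V_0$ generators. Now add a lift of a basis of $V/V_0$.
\end{proof}

\begin{prop}\label{prop:all}
Every large family has a large subfamily in which each group $G$ satisfies $\cp(G)\le2^{-m/50}$ and has a central elementary abelian $2$-subgroup $E$ with $|(G/E)^2|=2^{o(m)}$.
\end{prop}

\begin{proof}
We use standard facts on extensions and cohomology from \cite{Brown}. In particular, if a group $R$ acts on a finite abelian $2$-group $Z$, then
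\begin{equation}\label{eq:coh}
|H^1(R,Z)|\le|Z|^{\log|R|},\qquad|H^2(R,Z)|\le|Z|^{(\log|R|)^2}.
\end{equation}
The first bound holds because a cocycle is determined by its values on generators. For the second, restrict to a Sylow $2$-subgroup, and use that a group of order $2^k$ has a presentation with at most $k^2$ relations.

Let $P$ be a Sylow $2$-subgroup of $G$, and let $Q$ be the largest normal $2$-subgroup. By (2), the largest exponent in the factorization of $|G|$ is $m-o(m)$. It must be the exponent of $2$, so $|G:P|=2^{o(m)}$. By (4), $|G:Q|\le|G:P|^3=2^{o(m)}$.

Given $Q$, the group $G$ is cheap. Indeed, $G/Q$ is cheap by (2), and the homomorphism $G/Q\to\Out(Q)$ is determined by $o(m)$ automorphisms. The number of extensions with these data is at most $|H^2(G/Q,Z(Q))|=2^{o(m^3)}$. Given $P$, the subgroup $Q$ of index $2^{o(m)}$ is also cheap. So in any large subfamily the groups $P$ form a large family, and so do the groups $Q$. Applying Proposition~\ref{prop:two} twice, we may assume that both $P$ and $Q$ satisfy its conclusions. By (5), $\cp(G)\le2^{-m/50}$.

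\smallskip\noindent\textsl{Counting invariant commutator maps.}
Keep just one $G$ for each isomorphism type of $Q$. Put
\[
Z=\Phi(Q)\cap Z(Q),\qquad R=Q/Z,\qquad K=\Phi(Q)/Z,\qquad V=R/K,
\]
and let $Z_0=\{z\in Z:z^2=1\}$. Then $|K|=2^{o(m)}$, while $r=\dim V=2m/3+o(m)$ and $s=\dim Z_0\le m/3+o(m)$.

A tower over $K$ shows that $R$ is cheap, since $\alpha_i(g_j)\in g_jK$. The abelian group $Z$ is cheap too. Choose $o(m)$ elements generating $G$ modulo $Q$. The automorphisms that they induce on $R$ and $Z$ are cheap. Fix all these data, and let $\Delta\le\Aut(R)\times\Aut(Z)$ be generated by the resulting pairs $\delta_1,\delta_2,\dots$. Each $Q$ is determined by a $\Delta$-invariant class of central extensions of $R$ by $Z$. Hence
\[
|H^2(R,Z)^\Delta|\ge2^{(2/27-o(1))m^3}.
\]

Consider the inflation map $H^2(V,Z)\to H^2(R,Z)$. By the Lyndon--Hochschild--Serre spectral sequence and \eqref{eq:coh}, its kernel $I$ has order at most $|H^1(K,Z)|=2^{o(m^2)}$. Its cokernel has order at most
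\[
|H^1(V,H^1(K,Z))|\,|H^2(K,Z)|=2^{o(m^3)}.
\]
On the classes $\xi\in H^2(V,Z)$ with invariant inflation, the map $\xi\mapsto(\delta_j\xi-\xi)_j$ takes values in $I^{o(m)}$ and has kernel $H^2(V,Z)^\Delta$. Thus $|H^2(R,Z)^\Delta|\le2^{o(m^3)}|H^2(V,Z)^\Delta|$.

The commutator map $H^2(V,Z)\to\Hom(\Lambda^2V,Z_0)$ is equivariant, and its kernel $\Ext(V,Z)$ has order at most $2^{m^2}$. We conclude that
\begin{equation}\label{eq:hom}
\dim\Hom_\Delta(\Lambda^2V,Z_0)\ge(2/27-o(1))m^3.
\end{equation}

\smallskip\noindent\textsl{The central subgroup.}
Let $E=Z_0^\Delta$. This subgroup is central in $G$ and lies in $\Phi(Q)\le G^2$. In the dual module, $[Z_0^*,\Delta]$ is the annihilator of $E$. So by Lemma~\ref{lem:module}, $Z_0^*$ has at most $(s+\dim E)/2$ generators. Passing to transposed maps, the left side of \eqref{eq:hom} is at most $(s+\dim E)r^2/4$. Therefore $\dim E\ge m/3-o(m)$.

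\smallskip\noindent\textsl{The subgroup of squares.}
Let $f=\dim[V,\Delta]$. By Lemma~\ref{lem:module}, some subspace $V_1$ of codimension $k\ge f/2$ generates $V$ as a module. Then $V_1\wedge V$ generates $\Lambda^2V$, and it has dimension $\binom r2-\binom k2\le(r^2-k^2)/2$. The left side of \eqref{eq:hom} is thus at most $s(r^2-f^2/4)/2$, and so $f=o(m)$.

Put $N=[Q,G]\Phi(P)$. Since $\Phi(Q)\le\Phi(P)$, we have $|N|\le2^f|\Phi(P)|=2^{m/3+o(m)}$. The quotient $P/N$ is elementary abelian. The transfer homomorphism $G\to P/N$ sends $x\in Q$ to the image of a product of $|G:P|$ conjugates of $x$. This image is $xN$, because $|G:P|$ is odd. So $G$ has an elementary abelian $2$-quotient of order at least $|Q|/|N|=2^{2m/3-o(m)}$. Hence $|G^2|\le2^{m/3+o(m)}$, and $|(G/E)^2|=|G^2:E|=2^{o(m)}$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
There is a constant $\eta>0$ such that the following holds for all sufficiently large $N$. Among the isomorphism types of groups of order at most $N$, the proportion having no GRR with PST at time $\pi/2$ is at most $2^{-\eta(\log N)^3}$.
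\end{thm}

\begin{proof}
Suppose that, along some sequence of $m$, the exceptional groups of order at most $2^m$ form a large family. By Proposition~\ref{prop:all}, some of them satisfy
\[
2\,|(G/E)^2|\log|G|=2^{o(m)}\qquad\text{and}\qquad\cp(G)\le2^{-m/50}.
\]
For large $m$ this contradicts Theorem~\ref{thm:criterion}. So there is $\eta>0$ such that, for all large $m$, there are at most $2^{(2/27-2\eta)m^3}$ exceptions of order at most $2^m$. Take $m=\lceil\log N\rceil$. By (1), there are at least $2^{2m^3/27-O(m^2)}$ groups of order $2^{m-1}\le N$, and the theorem follows.
\end{proof}

By (2), there are only $2^{O((\log N)^3)}$ groups of order at most $N$. Since exceptions exist, the bound in Theorem~\ref{thm:main} is best possible apart from the value of $\eta$.

\section{Conclusions and open problems}

Almost every finite group is the full automorphism group of one of its own Cayley graphs with perfect state transfer. The abelian presentations found in \cite{AG} therefore reflect the groups and connection sets that had been studied, and there is no general reduction to the abelian case. Our results are asymptotic, however, and they do not explain the particular graphs on $32$ vertices. We close with three problems.

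\begin{prob}
List the groups of Frattini class at most two that have a GRR but no GRR with PST. By Theorem~\ref{thm:class2}, there are finitely many.
\end{prob}

\begin{prob}
Is there a single finite group $P$ such that $K\times P$ has a GRR with PST for every finite group $K$?
\end{prob}

\begin{prob}
The graphs of Theorem~\ref{thm:criterion} have valency at least $|E|/2$. Does almost every finite group $G$ have a GRR with PST whose valency is bounded by a fixed power of $\log|G|$?
\end{prob}

\end{document}
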